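\documentclass[a4paper,reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts,amsthm,mathtools,array}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Zo}{Z^{\circ}}
\newcommand{\dw}{d_{\omega}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
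\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Div}{div}

\title[Gravitational constraints on a boundary of arbitrary causal type]{Gravitational Constraints on a Boundary of Arbitrary Causal Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the constraints of General Relativity in the coframe formalism, in dimension $N\geq4$, on a compact boundary whose causal type may change along an arbitrary set. Space-like corners are allowed. We give all on-shell Poisson brackets in one formula and find all first-class combinations of the constraints. We also prove that the linearized constraints are underdetermined elliptic at every point, including the light-like ones. As a consequence, the degenerate directions of the boundary two-form on the constraint set are exactly the gauge transformations, unless the boundary contains an open set of complete light rays without shear or expansion. For boundary values of solutions we identify the additional directions in that case.
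\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Varying the action of General Relativity on a manifold with boundary $\Sigma$ leaves a boundary term. The method of Kijowski and Tulczyjew \cite{KT79} turns this term into a two-form on the space of boundary fields. The field equations without transversal derivatives define a constraint set in this space, and the \emph{reduced phase space} is the quotient of that set by the degenerate directions of the two-form. In this paper we determine these directions in the Palatini--Cartan (PC) formalism, with no assumption on the causal type of $\Sigma$.

For a closed space-like hypersurface the answer is classical. The linearized constraints are underdetermined elliptic, the degenerate directions are the gauge transformations, and the constraint set is smooth in the absence of Killing fields \cite{FM73,Mon75a,Mon75b}. In the PC formalism, the constraints on space-like and time-like boundaries were shown to be first class in \cite{CS19,CCS21}.

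Light-like boundaries were treated by Canepa, Cattaneo and Tecchiolli \cite{CCT21}, whose work is our starting point; matter was added in \cite{CFHT24}. They found an additional \emph{degeneracy constraint}, showed that it is second class, and counted $N(N-3)/2$ local degrees of freedom. Several questions remained. The brackets of this constraint were expressed only through components in normal coordinates. Its first-class zero modes were found only in the linearized theory, and their existence in the full theory and their meaning were left open \cite[Remarks 32 and 46]{CCT21}. Boundaries of mixed type were only commented on \cite[Remark 2]{CCT21}. Finally, a list of first-class constraints does not show that there are no other degenerate directions.

Null hypersurfaces in four dimensions have been studied by many other methods, see e.g.\ \cite{Tor86,Rei13,AS15}. The most complete results we know concern a null segment between two space-like cuts. Ciambelli, Freidel and Leigh \cite{CFL26} compute its kinematical Poisson structure, which involves a transport operator along the light rays. Hrytseniak, Mrini, Riello and Schiavina \cite{HMRS26} carry out the reduction for $[0,1]\times S^2$. In both works every configuration is null. The constraints and the Killing data of hypersurfaces of arbitrary causal type have been formulated by Mars \cite{Mar13} and by Mars and S\'anchez-P\'erez \cite{MS25}. We know of no result on the degenerate directions in that generality.

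Our main tool is the observation that the linearized constraints remain underdetermined elliptic at light-like points, provided that variations are allowed to change the causal type. This lets us extend the argument of Fischer, Marsden and Moncrief to every compact boundary, in every dimension $N\geq4$. Together with a closed formula for the brackets, it settles the questions above. It also shows that one statement of \cite{CCT21}, the first-class character of the Hamiltonian constraint, needs a hypothesis, which we identify.

Our results describe the constraint set and the tangent spaces of its reduction. We do not prove that the space of leaves is a manifold, and we do not treat the second reduction at the corners carried out in \cite{HMRS26}.

\subsection{Structure of the paper}
The rest of this Introduction fixes the formalism and summarizes the results. Section \ref{sec:technical} states the technical lemmas, and Section \ref{sec:known} sets up the boundary structure and relates it to the known cases. The main results are Theorems \ref{thm:brackets}, \ref{thm:firstclass} and \ref{thm:main} in Section \ref{sec:general}. Appendix \ref{app:example} contains an example which shows that their hypotheses are needed. The longer proofs are in Appendix \ref{app:proofs}.

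\subsection{Palatini--Cartan formalism}
Let $M$ be an oriented manifold of dimension $N\geq4$, and let $\V$ be an oriented vector bundle of rank $N$ with a Lorentzian metric $\eta$. The fields are an isomorphism $e\colon TM\to\V$ and a metric connection $\omega$ with curvature $F$. With $e^{[r]}=e^r/r!$, the action is $\int_M e^{[N-2]}F-\Lambda e^{[N]}$ and the field equations are
\begin{equation}\label{e:EL}
\dw e=0,\qquad G:=e^{[N-3]}F-\Lambda e^{[N-1]}=0.
\end{equation}

Throughout, $\Sigma$ is a compact, connected, oriented manifold of dimension $N-1$, thought of as $\partial M$ or a piece of it. Its own boundary $\Gamma$, the \emph{corner}, may be empty. The boundary fields are an injective bundle map $e\colon T\Sigma\to\V$ and a metric connection $\omega$ on $\V\to\Sigma$, all smooth up to $\Gamma$. They need not come from a solution on $M$. Our only assumption on $g^\partial=e^*\eta$ is that it be positive definite on $T\Gamma$. We set
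\[
Z=\{x\in\Sigma: g^\partial_x\text{ is degenerate}\},
\]
and write $\Zo$ for the interior of $Z$ in $\Sigma$ and $\partial Z=Z\setminus\Zo$. No regularity of the closed set $Z$ is assumed.

Let $\Omega^{i,j}=\Omega^i(\Sigma,\bigwedge^j\V)$. Products are wedge products, with signs given by the total degree $i+j$, and $\bigwedge^N\V$ is trivialized by the unit volume. Bivectors act by $[uv,w]=\eta(v,w)u-\eta(u,w)v$, extended as a derivation. We abbreviate
\[
W=e^{[N-3]},\qquad \Psi=e^{[N-4]}F-\Lambda e^{[N-2]}.
\]
If $\dw e=0$, then $\dw W=0$, $\dw\Psi=0$ and $[F,e]=0$.

\subsection{Overview}
The constraints that have a Hamiltonian vector are labelled by a Lorentz parameter $c$, a deformation vector $\mu$ with transversal component $\lambda$, and a trace-free symmetric tensor $k$ on the screen of the light rays, which vanishes outside $\Zo$. On shell, all their brackets are given by (Theorem \ref{thm:brackets})
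\[
\{(c,\mu,k),(c',\mu',k')\}=\int_{\Zo}\big(2\ip{k}{Dk'}+\lambda\ip{\E}{k'}-\lambda'\ip{\E}{k}\big)\vol .
\]
Here $D=\nabla_\ell+\theta/2$ transports along the light rays, $\theta$ is their expansion, and $\E$ is the trace-free screen part of the Ricci tensor. The tensor $\E$ vanishes for boundary values of solutions, but not on the whole constraint set.

A first-class combination can have $k\neq0$ only on an open set of complete light rays without shear or expansion (Theorem \ref{thm:firstclass}). We call such a set an \emph{imprisoned horizon}. No compact hypersurface of a strongly causal spacetime contains one. If there is no imprisoned horizon, the degenerate directions are exactly the gauge transformations (Theorem \ref{thm:main}). Table \ref{t:cases} lists the cases.

\begin{table}[ht]
\centering
\def\arraystretch{1.4}
\begin{tabular}{|p{0.17\textwidth}||p{0.16\textwidth}|p{0.24\textwidth}|p{0.25\textwidth}|}
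\hline
& $\Zo=\emptyset$ & $\Zo\neq\emptyset$, no imprisoned horizon & General case\\
\hline\hline
Constraints & $c,\mu$ & $c,\mu,k$ & $c,\mu,k$\\
\hline
First class & all & $k=0$ & $Dk=0$\\
\hline
Degenerate directions & gauge & gauge & gauge and zero modes\\
\hline
\end{tabular}
\vspace{0.3cm}
\caption{The boundary structure at the boundary value of a solution}
\label{t:cases}
\end{table}

On a null segment the solutions of $Dk=0$ are not degenerate directions, but symmetries with a corner charge (Proposition \ref{prop:charge}). We also give a criterion for smoothness of the constraint set (Corollary \ref{cor:smooth}) and a precise form of the count of degrees of freedom (Proposition \ref{prop:dof}).

\section{Technical results}\label{sec:technical}

The lemmas of this section are proved in Appendix \ref{app:proofs}.

Fix a section $e_n$ of $\V$ transversal to $e(T\Sigma)$ such that $\vol:=e^{[N-1]}e_n$ is positive. Define the section $\nu$ of $\V^*$ by $\nu\circ e=0$ and $\nu(e_n)=1$, and write
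\[
\nu^\sharp=e(\ell)+\varkappa\, e_n .
\]
Then $\ell$ is a smooth vector field on $\Sigma$, and $\varkappa=\eta(\nu,\nu)$ vanishes exactly on $Z$. On $Z$, the vector $\ell$ spans the kernel of $g^\partial$ and $\eta(e(\ell),e_n)=1$. Adding a tangent vector to $e_n$ changes none of $\nu$, $\vol$, $\ell|_Z$. We use this first to make $e_n$ orthogonal to $e(T\Gamma)$ along $\Gamma$. We then subtract $\frac12\eta(e_n,e_n)e(\ell)$, which keeps this property and makes $e_n$ null on $Z$.

For a local frame $X_i$ of $T\Sigma$ with dual frame $\eps^i$ we put $e_i=e(X_i)$. Components of sections of $\V$ refer to the basis $(e_i,e_n)$, and repeated indices are summed. Near $Z$, the \emph{screen} $S=\{X:\eta(e(X),e_n)=0\}$ is a space-like hyperplane field transversal to $\ell$; on $Z\cap\Gamma$ it equals $T\Gamma$. An \emph{adapted frame} consists of $\ell$ and an orthonormal frame $X_A$, $A=1,\dots,N-2$, of $S$. At points of $Z$ the only non-zero products are then $\eta(e_A,e_B)=\delta_{AB}$ and $\eta(e_\ell,e_n)=1$.

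Set
\[
K_x=\{k\in S^2T_x^*\Sigma: k(\ell,\cdot)=0,\ k_{AA}=0\}\quad(x\in Z),\qquad K_x=0\quad(x\notin Z).
\]
On $Z$ this space has dimension $N(N-3)/2$ and the inner product $\ip{k}{k'}=k_{AB}k'_{AB}$. Let $\K$ be the space of smooth symmetric tensors $k$ on $\Sigma$ with $k_x\in K_x$ for all $x$. They vanish on $\partial Z$ with all their derivatives.

For $b\in\Omega^{1,1}$, let $h_b$ be the symmetric part of $(X,Y)\mapsto\eta(b(X),e(Y))$, so that $\delta g^\partial=2h_{\delta e}$. For a symmetric tensor $y$, define $\hat y\in\Omega^{1,2}$ by $\hat y(X)=y(X,\cdot)^\sharp\,\nu^\sharp$, where $y(X,\cdot)$ is extended to $\V$ in any way.

\begin{lemma}\label{lem:algebra}
The following statements hold at each $x\in\Sigma$, for $c\in\Omega^{0,2}$, $b\in\Omega^{1,1}$ and $a\in\Omega^{1,2}$.
\begin{enumerate}
\item The map $b\mapsto Wb$ is injective, and $a\mapsto Wa$ is onto $\Omega^{N-2,N-1}$.
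\item The map $c\mapsto[c,e]$ is injective with image $\{b:h_b=0\}$. Moreover $Wc[a,e]=-W[c,e]a$.
\item The map $a\mapsto[a,e]$ is onto $\Omega^{2,1}$, and its kernel consists of the $\hat y$.
\item $Wb\hat y=0$ for all $y$ if and only if $h_b\in K_x$. Likewise, $W\hat y=0$ if and only if $y\in K_x$.
\end{enumerate}
\end{lemma}

The parametrization of torsion-free connections by a symmetric tensor in (3) is the coframe version of the one in \cite{Mar13}. The next lemma is the ellipticity statement.

\begin{lemma}\label{lem:symbol}
For every $x\in\Sigma$ and every real $p\in T_x^*\Sigma\setminus\{0\}$, the map
\[
\sigma_p\colon\Omega^{1,1}_x\oplus\Omega^{1,2}_x\to\Omega^{2,1}_x\oplus\Omega^{N-1,N-1}_x,\qquad (b,a)\mapsto(pb+[a,e],\,Wpa),
\]
is surjective.
\end{lemma}

\subsection{Results for the degeneracy constraint}
For $k\in\K$ define $\beta_k\in\Omega^{1,1}$ by $\eta(\beta_k(X),e(Y))=k(X,Y)$ and $\eta(\beta_k(X),e_n)=0$. On $Z$ we have $\beta_k=k_{AB}\eps^Ae_B$. By Lemma \ref{lem:algebra}(3),(4), there is a unique smooth $\tau_k\in\Omega^{N-3,N-1}$ with
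\begin{equation}\label{e:tauk}
\tau_k[a,e]=W\beta_k\,a\qquad\text{for all }a\in\Omega^{1,2}.
\end{equation}
The same definitions apply to a single $k\in K_x$. For $F'\in\Omega^{2,2}$ and $x\in Z$, let $\E(F')\in K_x$ be the symmetric trace-free part of
\[
{F'}_{AC}^{BC}+2{F'}_{A\ell}^{B\ell},\qquad\text{and put }\E=\E(F).
\]
For any torsion-free extension of $(e,\omega)$ to the bulk, the pair symmetry of the Riemann tensor shows that $\E$ is the trace-free screen part of the Ricci tensor. For $N=4$, the equation $\E=0$ is the tertiary constraint of \cite{AS15}.

\begin{lemma}\label{lem:null}
Assume \eqref{e:EL} on $\Sigma$, and let $\nabla$ be the covariant derivative of $\omega$. On $\Zo$ we have $\nabla_\ell e_\ell=\kappa e_\ell$ for a function $\kappa$, and $\nabla_\ell$ induces a metric derivative on $S\cong T\Sigma/\ell\cong e_\ell^\perp/e_\ell$. The formula $\chi X=\nabla_Xe_\ell\bmod e_\ell$ defines a symmetric endomorphism of $S$. With $\theta=\tr\chi$,
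\begin{equation}\label{e:null}
[\ell,X]\equiv\nabla_\ell X-\chi X \bmod \ell,\qquad \Div_{\vol}\ell=\theta,\qquad \ell(\theta)=\kappa\theta-|\chi|^2 .
\end{equation}
\end{lemma}

The last equation is the Raychaudhuri equation. On $\Zo$ we define
\[
Dk=\nabla_\ell k+\tfrac12\theta k .
\]

\begin{lemma}\label{lem:tau}
Let $x\in Z$ and $k\in K_x$.
\begin{enumerate}
\item $\tau_k\,t=k_{AB}\,t(\ell,X_B)^A\,\vol$ for all $t\in\Omega^{2,1}$.
\item Let $F'\in\Omega^{2,2}$, $\Lambda'\in\mathbb{R}$ and $\Psi'=e^{[N-4]}F'-\Lambda'e^{[N-2]}$. Then
\[
\beta_ke_n\Psi'-\tau_k[F',e_n]=\ip{\E(F')}{k}\vol .
\]
In particular, $\E(F')=0$ if some $a$ solves $[F',e_n]+[a,e]=0$ and $Wa+e_n\Psi'=0$.
\item If \eqref{e:EL} holds and $k,k'\in\K$, then $\tau_k\,\dw\beta_{k'}=\big(\ip{k}{\nabla_\ell k'}+\tr(kk'\chi)\big)\vol$ on $\Zo$.
\end{enumerate}
\end{lemma}

\section{Boundary structure and known results}\label{sec:known}

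On variations $w=(b,a)=(\delta e,\delta\omega)\in\Omega^{1,1}\oplus\Omega^{1,2}$, the boundary two-form of PC theory is \cite{CS19}
\[
\varpi(w,w')=\int_\Sigma W(ba'-b'a).
\]
Its kernel is $\{(0,a):Wa=0\}$, and the quotient by this kernel is the \emph{geometric phase space}. We work before taking the quotient, so that no representative of $[\omega]$ has to be chosen.

The \emph{constraint set} $\C$ consists of the boundary fields which satisfy \eqref{e:EL} on $\Sigma$. From now on we fix a point $(e,\omega)\in\C$. The linearized constraints are
\[
J(b,a)=(J_1,J_2)(b,a)=\big(\dw b+[a,e],\ W\dw a+b\Psi\big).
\]
Put $\T=\Ker J$ and let $\T^\varpi$ be its $\varpi$-orthogonal. The space of degenerate directions is
\[
\N=\T\cap\T^\varpi ,
\]
and $\T/\N$ is the tangent space of the reduced phase space. As in the count of \cite{CCT21}, variations are not required to preserve the degeneracy of $g^\partial$.

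A \emph{multiplier} is a pair $m=(\tau,\mu)\in\Omega^{N-3,N-1}\oplus\Omega^{0,1}$. It defines the constraint $\Phi_m=\int_\Sigma\tau\,\dw e+\mu G$. Our multipliers carry no ghost degree. We decompose $\mu=e(\xi)+\lambda e_n$. Integration by parts gives
\begin{equation}\label{e:dPhi}
\begin{split}
\delta\Phi_m(w)&=\int_\Sigma\tau J_1w+\mu J_2w\\
&=\int_\Sigma b(\mu\Psi-\dw\tau)+W\dw\mu\,a+\tau[a,e]\ +\int_\Gamma(\tau b-\mu Wa).
\end{split}
\end{equation}

\begin{definition}
A multiplier $m$ is \emph{admissible} if $\delta\Phi_m=\varpi(\X_m,\cdot)$ for some smooth $\X_m$, called a \emph{Hamiltonian vector} of $m$. The bracket of two admissible multipliers is
\[
\{m,m'\}=\varpi(\X_m,\X_{m'})=\delta\Phi_m(\X_{m'}).
\]
We call $m$ \emph{first class} if $\{m,m'\}=0$ for all admissible $m'$. The space of \emph{relations} is $\R=\{m:\delta\Phi_m=0\}$.
\end{definition}

The vector $\X_m$ is unique up to $\Ker\varpi$, so the bracket is well defined. It is the on-shell Poisson bracket of $\Phi_m$ and $\Phi_{m'}$. A dependence of the multipliers on the fields would not affect it, since the constraints vanish at $(e,\omega)$.

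\subsection{Gauge transformations}
Consider the algebraic equations
\begin{equation}\label{e:def}
[F,\mu]+[a,e]=0,\qquad Wa+\mu\Psi=0
\end{equation}
for $(\mu,a)\in\Omega^{0,1}\oplus\Omega^{1,2}$. Contracting $[F,e]=0$ and $G=0$ with a vector field $\xi$ shows that $(e(\xi),\iota_\xi F)$ is a solution. By Lemma \ref{lem:algebra}, the solutions with $\mu=0$ are the $(0,\hat z)$ with $z\in\K$.

\begin{definition}
The point $(e,\omega)$ is \emph{extendable} if \eqref{e:def} has a smooth solution $(e_n,F_n)$. The space of \emph{gauge vectors} is
\[
\G=\big\{(\dw\mu-[c,e],\ \dw c+a)\big\},
\]
where $(\mu,a)$ solves \eqref{e:def}, $c\in\Omega^{0,2}$, and on $\Gamma$ we require $\mu=0$ and $c\in\bigwedge^2e(T\Gamma)$.
\end{definition}

The boundary value of a solution on $M$ is extendable: contract the bulk equations with $e^{-1}(e_n)$. At an extendable point, $\E=0$ on $Z$ by Lemma \ref{lem:tau}(2), and the solutions of \eqref{e:def} are
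\[
a=F_\mu+\hat z,\qquad F_\mu:=\iota_\xi F+\lambda F_n,\quad z\in\K .
\]
In this case $\G$ consists of the Lorentz transformations, the tangential and transversal diffeomorphisms, and the vectors $(0,\hat z)$. The latter lie in $\Ker\varpi$ and are already divided out in the geometric phase space.

\subsection{Non-degenerate and light-like boundaries}
Up to normalization, the constraints $L_c$, $P_\xi$, $H_\lambda$ of \cite{CCS21} have the multipliers $(Wc,0)$, $(W\iota_\xi(\omega-\omega_0),e(\xi))$ and $(0,\lambda e_n)$, where $\omega_0$ is a reference connection. They are first class if $Z=\emptyset$.

For $Z=\Sigma$, the degeneracy constraint $R_\tau$ of \cite{CCT21} has multipliers $(\tau,0)$ with $\tau$ in a bundle of rank $N(N-3)/2$. By \cite[Lemma 11]{CCT21} and Lemma \ref{lem:admissible} below, these are our $(\tau_k,0)$ up to Lorentz multipliers. The brackets among $R_\tau$ and $H_\lambda$ are given in \cite[Theorem 29]{CCT21} in terms of two functionals $F_{\tau\tau}$ and $G_{\lambda\tau}$. They correspond to the terms with $D$ and with $\E$ in \eqref{e:bracket}.

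\section{General boundary structure}\label{sec:general}

\subsection{Constraints of the theory}
We first find which combinations of the equations \eqref{e:EL} are admissible.

\begin{lemma}\label{lem:admissible}
A multiplier $(\tau,\mu)$ is admissible if and only if $\tau=Wc+\tau_k$ with $c\in\Omega^{0,2}$, $k\in\K$ and
\begin{equation}\label{e:corner}
\mu=0,\qquad k=0,\qquad c\in\textstyle\bigwedge^2e(T\Gamma)\qquad\text{on }\Gamma.
\end{equation}
The sections $c$ and $k$ are unique, and the Hamiltonian vectors are
\begin{equation}\label{e:ham}
\X_m=(\dw\mu-[c,e]+\beta_k,\ \dw c+a),\qquad Wa=\dw\tau_k-\mu\Psi .
\end{equation}
Those with $k=0$ that lie in $\T$ are exactly the gauge vectors.
\end{lemma}

\begin{proof}
By \eqref{e:dPhi}, a vector $(\X_e,\X_\omega)$ is Hamiltonian for $m$ if and only if the corner term vanishes for all $w$ and
\[
W\X_\omega=\dw\tau-\mu\Psi,\qquad \tau[a,e]=W\beta a\ \text{ for all }a,\quad\text{where }\beta=\X_e-\dw\mu .
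\]
The first equation is always solvable, by Lemma \ref{lem:algebra}(1). If the second holds, taking $a=\hat y$ shows that $k:=h_\beta$ belongs to $\K$. Then $\beta=\beta_k-[c,e]$ for a unique smooth $c$, and $\tau=\tau_k+Wc$ by \eqref{e:tauk} and Lemma \ref{lem:algebra}(2),(3). Conversely, this $\tau$ solves the second equation with this $\beta$. Since $\tau$ determines $\beta$, it determines $c$ and $k$.

For the corner term, let $X_A$ be an orthonormal frame of $T\Gamma$. The pullback of $W$ to $\Gamma$ is $\sum_A\prod_{B\neq A}\eps^Be_B$, with no sum over $B$. Hence $\mu W$ pulls back to zero only if $\mu=0$.

Split $\V=e(T\Gamma)\oplus e(T\Gamma)^\perp$. The pullback of $Wcb$ pairs the normal-normal part of $c$ with the trace $b_A^A$, and the mixed part of $c$ with the normal components of $b(X_A)$. Both pairings are non-degenerate, and the part of $c$ in $\bigwedge^2e(T\Gamma)$ does not appear. Applying Lemma \ref{lem:tau}(1) to $t=\vartheta b$, with $\vartheta$ conormal to $\Gamma$, gives
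\begin{equation}\label{e:cornerk}
\tau_kb=\ip{k}{h_b}\,\iota_\ell\vol\qquad\text{on }\Gamma .
\end{equation}
This involves only the symmetric trace-free part of $b_A^B$. So the corner term vanishes exactly under \eqref{e:corner}.

Finally, the vector $\X_c=(-[c,e],\dw c)$ satisfies $J\X_c=(0,-[c,G])=0$. Also
\[
J(\dw\mu,a)=\big([F,\mu]+[a,e],\ \dw(Wa+\mu\Psi)\big).
\]
Hence \eqref{e:ham} with $k=0$ lies in $\T$ if and only if \eqref{e:def} holds.
\end{proof}

We write $m=(c,\mu,k)$ for admissible multipliers.

\begin{theorem}\label{thm:brackets}
At every point of $\C$, for all admissible $m$ and $m'$,
\begin{equation}\label{e:bracket}
\{m,m'\}=\int_{\Zo}\big(2\ip{k}{Dk'}+\lambda\ip{\E}{k'}-\lambda'\ip{\E}{k}\big)\vol .
\end{equation}
\end{theorem}

\begin{proof}
Since $J\X_c=0$, the Lorentz multipliers have zero bracket with everything, and we may take $c=c'=0$. By \eqref{e:ham},
\[
\{m,m'\}=\int_\Sigma(\dw\mu+\beta_k)(\dw\tau_{k'}-\mu'\Psi)-(\dw\mu'+\beta_{k'})(\dw\tau_k-\mu\Psi).
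\]
By \eqref{e:corner}, no corner terms arise in the integrations by parts below. The terms containing $\mu$ and $\mu'$ add up to $-\int_\Sigma d(\mu\mu'\Psi)=0$.

The terms containing $\mu$ and $k'$ give
\[
\int_\Sigma\dw\mu\,\dw\tau_{k'}+\beta_{k'}\mu\Psi=\int_\Sigma\beta_{k'}\mu\Psi-\tau_{k'}[F,\mu].
\]
The last integrand is pointwise linear in $\mu$ and vanishes outside $\Zo$. For $\mu=e(\xi)$, it equals $-W\beta_{k'}\iota_\xi F+\tau_{k'}[\iota_\xi F,e]$ by \eqref{e:def}, and this is zero by \eqref{e:tauk}. For $\mu=\lambda e_n$, it equals $\lambda\ip{\E}{k'}\vol$ by Lemma \ref{lem:tau}(2). The terms containing $\mu'$ and $k$ follow by antisymmetry.

For the remaining terms we use Lemma \ref{lem:tau}(3). The quantity $\tr(kk'\chi)$ is symmetric in $k$ and $k'$, because all three endomorphisms are symmetric. Therefore
\[
\int_\Sigma\tau_k\dw\beta_{k'}-\tau_{k'}\dw\beta_k=\int_{\Zo}\big(\ip{k}{\nabla_\ell k'}-\ip{k'}{\nabla_\ell k}\big)\vol .
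\]
The integrand equals $2\ip{k}{Dk'}-\Div(\ip{k}{k'}\ell)$. The vector field $\ip{k}{k'}\ell$ is smooth on $\Sigma$. It vanishes on $\Gamma$, and it vanishes with its derivatives outside $\Zo$. So its divergence integrates to zero.
\end{proof}

\subsection{First-class constraints and zero modes}
A \emph{generator} is a maximal integral curve of $\ell$ in $\Zo\setminus\Gamma$. It is \emph{complete} if it is defined for all times.

\begin{definition}
An \emph{imprisoned horizon} is a non-empty open subset of $\Zo\setminus\Gamma$ which is a union of complete generators and on which $\chi=0$. The space of \emph{zero modes} is $\Z=\{k\in\K: Dk=0,\ k|_\Gamma=0\}$.
\end{definition}

There is no imprisoned horizon if $\chi\neq0$ on a dense subset of $\Zo$, or if no generator is complete. The latter holds on a null segment. It also holds whenever $\Sigma$ lies in a strongly causal spacetime, where no inextendible causal curve stays in a compact set \cite[Proposition 6.4.7]{HE73}.

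\begin{theorem}\label{thm:firstclass}
At every point of $\C$ the following hold.
\begin{enumerate}
\item An admissible $(c,\mu,k)$ is first class if and only if $2Dk=\lambda\E$ and $\ip{\E}{k}=0$ on $\Zo$.
\item If $(c,\mu,k)$ is first class or $k\in\Z$, then $\{k\neq0\}$ is empty or an imprisoned horizon. Almost every generator in this set is recurrent.
\item If there is no imprisoned horizon, then $\Z=0$, and $(c,\mu,k)$ is first class if and only if $k=0$ and $\lambda\E=0$ on $\Zo$.
\item The zero modes are the $k\in\K$ with $k|_\Gamma=0$, $\mathcal{L}_\ell k=0$, and $\chi=0$ on $\{k\neq0\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The operator $D$ is skew-adjoint on tensors vanishing on $\Gamma$, as the previous proof shows. So the two equations are sufficient. They are necessary because $k'$ and $\lambda'$ can be chosen freely with compact support in $\Zo\setminus\Gamma$.

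(2) In both cases $\ip{k}{Dk}=0$. Hence the smooth function $f=|k|^2$ satisfies
\[
\ell(f)+f\Div\ell=0
\]
on $\Zo$, and trivially on the rest of $\Sigma$. This is a linear ordinary differential equation along the integral curves of $\ell$. A curve starting in $U=\{f>0\}$ therefore stays in $U$. It cannot reach $\Gamma$, where $f=0$, so it is complete. The flow $\phi_t$ of $\ell$ on $U$ preserves the finite measure $f\vol$, and Poincar\'e's theorem gives the recurrence.

By the Raychaudhuri equation, $\theta\exp(-\int\kappa)$ is non-increasing along generators. So the open set $U_-=U\cap\{\theta<0\}$ satisfies $\phi_t(U_-)\subset U_-$ for $t>0$. These two sets have the same measure for $f\vol$, so they differ by a null set, and they have the same measure for $\vol$. On the other hand, $\Div\ell<0$ on $U_-$ gives $\vol(\phi_tU_-)<\vol(U_-)$ unless $U_-$ is empty. Thus $U_-=\emptyset$. The backward flow shows in the same way that $U\cap\{\theta>0\}=\emptyset$. So $\theta=0$ on $U$, and the Raychaudhuri equation gives $\chi=0$ on $U$.

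(3) follows from (1) and (2).

(4) Where $\chi=0$, the first equation in \eqref{e:null} gives $Dk=\mathcal{L}_\ell k$. Both $Dk$ and $\mathcal{L}_\ell k$ vanish outside the closure of $\{k\neq0\}$. The claim follows from (2) and continuity.
\end{proof}

Thus the zero modes anticipated in \cite[Remark 32]{CCT21} exist in the full theory only on horizons with recurrent generators. If $\Sigma$ is such a horizon and its generators are the fibres of a circle bundle, the zero modes are the trace-free symmetric tensors on the base. They deform the conformal class of the base metric at fixed area form.

\begin{remark}\label{rmk:correction}
By (1), the Hamiltonian constraint is first class when $\E=0$, in particular at boundary values of solutions. Without this condition it need not be, even after adding other constraints; see Appendix \ref{app:example}. So \cite[Corollary 33]{CCT21} has to be read with this hypothesis on the representative of $[\omega]$. In its proof, a term corresponding to $\int\ip{\lambda\E}{D^{-1}(\lambda'\E)}\vol$ is discarded because it is quadratic in an odd multiplier. That argument does not apply, since $D^{-1}$ is not local.
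\end{remark}

\subsection{Reduced phase space}
The following consequence of Lemma \ref{lem:symbol} is proved in Appendix \ref{app:proofs}.

\begin{proposition}\label{prop:duality}
Let $u(b,a)=\int_\Sigma bu_1+u_2a$, with $u_1\in\Omega^{N-2,N-1}$ and $u_2\in\Omega^{N-2,N-2}$ smooth. If $u$ vanishes on $\T$, then $u=\delta\Phi_m$ for a smooth multiplier $m$. The space $\R$ is finite dimensional. If $\R=0$, then $J\colon H^{s+1}\times H^s\to H^s\times H^{s-1}$ is surjective for all $s\geq1$.
\end{proposition}

We also need to know that zero modes give vectors tangent to $\C$.

\begin{lemma}\label{lem:tangent}
Let $k\in\K$ satisfy $Dk=0$ and $\ip{\E}{k}=0$, with no condition on $\Gamma$. Then there is $\X_k=(\beta_k,a)\in\T$ with $Wa=\dw\tau_k$.
\end{lemma}

\begin{proof}
Using a right inverse of the bundle map $W$, choose $a$ with $Wa=\dw\tau_k$ and $a=0$ outside $Z$. Put $\X=(\beta_k,a)$. Let $m'$ be admissible and supported away from $\Gamma$. The computation of Theorem \ref{thm:brackets} then has no corner terms, and it gives $\delta\Phi_{m'}(\X)=0$. Taking $m'=(0,\mu')$ yields $J_2\X=0$.

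Let $\varrho$ be the restriction of $[\cdot,e]$ to the bundle $\Ker W\subset\Omega^{1,2}$. By the pointwise argument in Lemma \ref{lem:admissible}, the annihilator of the image of $\varrho_x$ consists of the $Wc'+\tau_{k'}$ with $k'\in K_x$. For $x\in\Zo\setminus\Gamma$, each such element extends to an admissible multiplier supported near $x$, and we may multiply it by any function. So $t=J_1\X$ lies in the image of $\varrho$ on $\Zo\setminus\Gamma$. The map $\varrho$ has constant rank along $Z$, and $t$ vanishes outside $\Zo$. Hence $t$ lies in the image of $\varrho$ everywhere.

Near a point of $Z$, choose a subbundle of $\Ker W$ on which $\varrho$ is injective and whose rank is that of $\varrho|_Z$. Applying a smooth left inverse of $\varrho$ on this subbundle to $t$ gives a smooth $a'$ with $Wa'=0$. We have $[a',e]=t$ on $Z$, and outside $Z$ both sides vanish. A partition of unity makes $a'$ global. Replacing $a$ by $a-a'$ gives $J_1\X=0$ and does not change $J_2\X$.
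\end{proof}

\begin{theorem}\label{thm:main}
Let $(e,\omega)$ be any point of $\C$.
\begin{enumerate}
\item $\T^\varpi$ is the space of Hamiltonian vectors of admissible multipliers.
\item If $\Sigma$ contains no imprisoned horizon, then $\N=\G$. That is, $\varpi$ induces a weakly non-degenerate form on $\T/\G$.
\item If $(e,\omega)$ is extendable, then $k\mapsto\X_k$ induces an isomorphism
\[
\Z/\Z_0\cong\N/\G,
\]
where $\Z_0=\{k:(c,\mu,k)\in\R\text{ for some }c,\mu\}$ is finite dimensional.
\item If $\Gamma=\emptyset$, then $\C$ is coisotropic at $(e,\omega)$, in the sense that $\T^\varpi\subset\T+\Ker\varpi$, if and only if $\Zo=\emptyset$ and $(e,\omega)$ is extendable.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Each $\delta\Phi_m$ vanishes on $\T$, so $\X_m\in\T^\varpi$. Conversely, if $w\in\T^\varpi$, apply Proposition \ref{prop:duality} to $u=\varpi(w,\cdot)$.

(2) By (1) and Lemma \ref{lem:admissible}, $\G\subset\N$. Let $w\in\N$ and write $w=\X_m$. Since $w\in\T$, we have $\{m',m\}=\delta\Phi_{m'}(w)=0$ for all admissible $m'$. So $m$ is first class, and $k=0$ by Theorem \ref{thm:firstclass}(3). Lemma \ref{lem:admissible} gives $w\in\G$.

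(3) Now $\E=0$. For $k\in\Z$, the vector $\X_k$ of Lemma \ref{lem:tangent} is Hamiltonian for $(0,0,k)$, so it lies in $\N$. It is unique up to $\T\cap\Ker\varpi\subset\G$, which makes $\Z\to\N/\G$ a well-defined linear map.

If $\X_m\in\N$, then $m=(c,\mu,k)$ is first class as above, so $k\in\Z$. The difference $\X_m-\X_k\in\T$ is Hamiltonian for $(c,\mu,0)$, so it lies in $\G$. Hence the map is onto. Moreover, $\X_k\in\G$ if and only if $\X_k$ is also Hamiltonian for some $(-c,-\mu,0)$. This means that $(c,\mu,k)\in\R$.

(4) If $\Zo=\emptyset$, then $\K=0$. If moreover $(e,\omega)$ is extendable, every admissible multiplier has a Hamiltonian vector in $\G\subset\T$, and (1) gives the inclusion. Conversely, the inclusion implies that all brackets vanish. By \eqref{e:bracket} this forces $\Zo=\emptyset$. It also implies that $(\tau,\mu)=(0,e_n)$ has a Hamiltonian vector in $\T$, which gives a solution $(e_n,F_n)$ of \eqref{e:def}.
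\end{proof}

Appendix \ref{app:example} shows that $\N/\G$ can be infinite dimensional, so the hypothesis in (2) cannot be dropped. Closed light-like boundaries are also exceptional for the wave equation, as the Misner space example of \cite{CM14} shows.

\begin{remark}
The variations that change the causal type are essential for Lemma \ref{lem:symbol}. Let $x\in Z$, $p(\ell)=0$ and $pb+[a,e]=0$. Applying Lemma \ref{lem:algebra}(2) to $c=e_\ell\,p^\sharp$ and using \eqref{e:Qnull} below, one finds
\[
e_\ell Wpa=-|p|^2\,h_b(\ell,\ell)\,\vol .
\]
So the linearized Raychaudhuri equation contains the screen Laplacian of $\delta g^\partial(\ell,\ell)$. This term is absent if all configurations are required to be null.
\end{remark}

On a null segment, the equation $Dk=0$ has one solution for each trace-free symmetric tensor on a cut. These solutions do not vanish at the corner, and they play a different role.

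\begin{proposition}\label{prop:charge}
Let $\E=0$, and let $k\in\K$ satisfy $Dk=0$. Then $\X_k\in\T$ and
\[
\varpi(\X_k,w)=-\frac12\int_\Gamma\ip{k}{\delta_wg^\partial}\,\iota_\ell\vol\qquad\text{for all }w\in\T .
\]
If $k|_\Gamma\neq0$, this functional is not zero.
\end{proposition}

\begin{proof}
For $w\in\T$, equation \eqref{e:dPhi} with $m=(\tau_k,0)$ reads $0=\varpi(\X_k,w)+\int_\Gamma\tau_kb$. Now use \eqref{e:cornerk}. By Theorem \ref{thm:main}(1), \eqref{e:corner} and \eqref{e:ham}, every $(b,a)\in\T^\varpi$ has $h_b=0$ on $T\Gamma$. Since $h_{\beta_k}=k$, we get $\X_k\notin\T^\varpi$ when $k|_\Gamma\neq0$.
\end{proof}

On a segment, the right-hand side compares the variations of the conformal metric at the two ends. Charges of this kind are obtained for scalar and gauge fields in \cite{DMMV26}.

\subsection{Smoothness and degrees of freedom}
At an extendable point, the \emph{Killing data} are the solutions $(c,\mu)$ of
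\[
\dw\mu=[c,e],\qquad \dw c+F_\mu=0 .
\]
They are the parallel sections of a linear connection on $\bigwedge^2\V\oplus\V$, so they form a space of dimension at most $N(N+1)/2$. The next result is proved in Appendix \ref{app:proofs}.

\begin{proposition}\label{prop:killing}
Let $(e,\omega)$ be the boundary value of a solution, and assume that no generator is complete. If $\Gamma=\emptyset$, then $\R$ is the space of Killing data. If $\Gamma\neq\emptyset$, then $\R=0$.
\end{proposition}

\begin{corollary}\label{cor:smooth}
Let $s>(N+1)/2$ be an integer. If $\R=0$, the solutions of \eqref{e:EL} on $\Sigma$ of class $H^{s+1}\times H^s$ form a Hilbert submanifold near $(e,\omega)$, whose tangent space is the kernel of $J$. This applies in the situation of Proposition \ref{prop:killing} if there is a corner or there are no non-zero Killing data.
\end{corollary}

\begin{proof}
Since $H^{s-1}$ is an algebra, $(e,\omega)\mapsto(\dw e,G)$ is a smooth map into $H^s\times H^{s-1}$. Its differential is onto by Proposition \ref{prop:duality}. The implicit function theorem gives the claim.
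\end{proof}

We finally count the local degrees of freedom. With $b\in H^{s+1}$, $a,z\in H^s$, $c\in H^{s+1}$ and $\mu\in H^{s+2}$, the Douglis--Nirenberg symbol of $J$ is $\sigma_p$.\footnote{We omit factors of $\sqrt{-1}$. They are absorbed by rescaling the components.} At an extendable point, the symbol of the map $(c,\mu,z)\mapsto(\dw\mu-[c,e],\dw c+F_\mu+\hat z)$ onto $\G$ is
\[
\gamma_p(c,\mu,z)=(p\mu-[c,e],\ pc+\hat z),\qquad z\in K_x .
\]

\begin{proposition}\label{prop:dof}
For $p\neq0$ the map $\gamma_p$ is injective, and $\Ker\sigma_p/\operatorname{Im}\gamma_p$ has dimension $N(N-3)$ if $x\notin Z$ and $N(N-3)/2$ if $x\in Z$.

Suppose that $(e,\omega)$ is extendable, $\Gamma=\emptyset$, and $Z=\emptyset$ or $Z=\Sigma$. Then $\T/\G$ is isomorphic to the range, on smooth sections, of a pseudodifferential projection whose principal symbol has this rank.
\end{proposition}

\begin{proof}
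Lemma \ref{lem:algebra} gives $\sigma_p\gamma_p=0$. Suppose $\gamma_p(c,\mu,z)=0$. Then $h_{p\mu}=0$, which forces $\mu=f\nu^\sharp$ for a number $f$. It follows that $c=f\nu^\sharp p^\sharp$, and then $z=f\,p\otimes p$. The space $K_x$ contains no tensor of rank one, so $f=0$.

By Lemma \ref{lem:symbol}, the dimension of the quotient is
\[
\Big(N(N-1)+\tfrac{N(N-1)^2}{2}\Big)-\Big(\tfrac{N(N-1)(N-2)}2+N\Big)-\tfrac{N(N+1)}2-\dim K_x ,
\]
which equals $N(N-3)-\dim K_x$.

Under the last hypotheses $K$ is a vector bundle. Composing with invertible elliptic operators, we may assume that $J$ and the gauge map have order zero. Their symbols are surjective and injective respectively. So the orthogonal projections $P_1$ onto $\T$ and $P_2$ onto $\G\subset\T$ are pseudodifferential, with symbols the projections onto $\Ker\sigma_p$ and $\operatorname{Im}\gamma_p$. The required projection is $P_1-P_2$.
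\end{proof}

For $N=4$ this gives four degrees of freedom at non-degenerate points and two at light-like points, as in \cite{CCT21}.

\appendix

\section{The flat light-like torus}\label{app:example}

Let $\Lambda=0$ and let $\Sigma$ be the torus with $2\pi$-periodic coordinates $(x^A,u)$. Take $\V$ trivial, with a constant basis $(e_A,e_\ell,e_n)$ as in Section \ref{sec:technical}. Put
\[
e=dx^Ae_A+du\,e_\ell,\qquad \omega=\hat z=z_{AB}(u)\,dx^Ae_Be_\ell ,
\]
with $z$ symmetric and trace-free. Lemma \ref{lem:algebra} gives $\dw e=0$ and $W\hat z=0$. The bivectors $e_Be_\ell$ commute, so $F=d\hat z$ and $G=d(W\hat z)=0$. Thus all these fields lie in $\C$, and they define the same point of the geometric phase space. We have
\[
Z=\Sigma,\qquad \ell=\partial_u,\qquad\chi=0,\qquad D=\partial_u,\qquad \E=-2\,\partial_uz .
\]

For $z=0$ we obtain the boundary value of the flat metric $dx^Adx^A+2\,du\,dv$. Every $k\in\K$ independent of $u$ is a zero mode. By Theorem \ref{thm:main}(3), $\N/\G$ is infinite dimensional.

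For $z=z_0\sin u$ with $z_0\neq0$ constant, the first-class conditions are
\[
\partial_uk=-\lambda z_0\cos u,\qquad \ip{z_0}{k}\cos u=0 .
\]
The second gives $\ip{z_0}{k}=0$, and then the first gives $\lambda=0$. So no first-class constraint has a transversal component. In particular, the class of the Hamiltonian constraint depends on the representative of $[\omega]$.

\section{Long Proofs}\label{app:proofs}

We have $e=\eps^ie_i$, and the summands are even elements of square zero. Hence
\begin{equation}\label{e:delta}
e^{[N-1-r]}\,\eps^{i_1}e_{j_1}\cdots\eps^{i_r}e_{j_r}\,e_n=\delta^{i_1\dots i_r}_{j_1\dots j_r}\,\vol ,
\end{equation}
where $\delta$ is the generalized Kronecker symbol. Write $b=b_i^I\eps^ie_I$ and $a=\frac12a_i^{IJ}\eps^ie_Ie_J$, where $I,J$ also take the value $n$. Then \eqref{e:delta} gives
\begin{equation}\label{e:Wba}
Wba=\big(b_i^i\,a_j^{jn}-b_i^j\,a_j^{in}+b_i^n\,a_j^{ij}\big)\vol .
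\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:algebra}]
(1) If \eqref{e:Wba} vanishes for all $a$, then $b_i^n=0$ and $b_i^j=b_r^r\delta_i^j$. Taking the trace gives $b=0$. The second claim is the dual statement.

(2) A skew endomorphism that vanishes on a hyperplane is zero, and $h_{[c,e]}=0$. The map $b\mapsto h_b$ is onto, so its kernel has dimension $N(N-1)/2$. This proves the first claim. The Lorentz algebra acts trivially on $\bigwedge^N\V$, so
\begin{align*}
0&=[a,e^{[N-2]}c]=W[a,e]c+e^{[N-2]}[a,c],\\
0&=[c,e^{[N-2]}a]=W[c,e]a+e^{[N-2]}[c,a].
\end{align*}
The sum of these equations is the second claim.

(3) If $[a,e]=0$, then $\eta([a(X),e(Y)],e(Y'))$ is symmetric in $X,Y$ and skew in $Y,Y'$, hence zero. So $a(X)=y(X,\cdot)^\sharp\nu^\sharp$ for a bilinear form $y$. For such $a$ we have $[a(X),e(Y)]=-y(X,Y)\nu^\sharp$. Thus $[a,e]=0$ if and only if $y$ is symmetric. The kernel has dimension $N(N-1)/2$, so the image has dimension $N(N-1)(N-2)/2$. This is the rank of $\Omega^{2,1}$.

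(4) Let $a=\hat y$ and $h=h_b$. If $x\notin Z$, we may compute with $e_n$ orthogonal to $e(T_x\Sigma)$. Then $a_j^{in}=\varkappa y_j^i$ and $a_j^{ir}=0$, and \eqref{e:Wba} gives
\[
Wb\hat y=\varkappa\,(h_i^i\,y_j^j-h_i^j\,y_j^i)\,\vol .
\]
This pairing of $h$ and $y$ is non-degenerate. If $x\in Z$, then in an adapted frame $a_j^{in}=-\delta^i_\ell y_{j\ell}$, $a_j^{Aj}=y_{\ell A}$ and $a_j^{\ell j}=-y_{AA}$. Hence
\begin{equation}\label{e:Qnull}
Wb\hat y=(2h_{\ell A}y_{\ell A}-h_{AA}y_{\ell\ell}-h_{\ell\ell}y_{AA})\,\vol .
\end{equation}
This pairing is symmetric, with radical $K_x$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:symbol}]
The map $a\mapsto[a,e]$ is onto, and $p[a,e]=0$ implies $[a,e]=-pb$ for some $b$. So it suffices to show that the elements $Wpa$ with $p[a,e]=0$ span $\Omega_x^{N-1,N-1}$. Suppose that $\mu\in\V_x$ satisfies $\mu Wpa=0$ for all such $a$. We show that $\mu=0$.

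Let $P\in\V_x$ satisfy $\eta(P,e(\cdot))=p$. Let $Q\in\V_x$ be arbitrary, and put $q=\eta(Q,e(\cdot))$. For $a=q\,PQ$ we have $[a,e]=-q\,p\,Q$, so $p[a,e]=0$. By \eqref{e:delta} and multilinearity, $\mu Wpa$ is, up to sign, $\vol$ times the determinant of the scalar products of $(\nu^\sharp,P,Q)$ with $(\mu,P,Q)$. This determinant therefore vanishes.

Assume that $\eta(P,P)\neq0$, and let $\nu'$ and $\mu'$ be the orthogonal projections of $\nu^\sharp$ and $\mu$ to $P^\perp$. For $Q\in P^\perp$ the vanishing of the determinant reads
\[
\eta(\nu',\mu')\,\eta(Q,Q)=\eta(\nu',Q)\,\eta(\mu',Q).
\]
The quadratic form on the right has rank at most two, while $\eta$ has rank $N-1\geq3$ on $P^\perp$. So $\eta(\nu',\mu')=0$, and the right-hand side vanishes identically. Since $p\neq0$, we have $\nu'\neq0$. Hence $\mu'=0$, i.e.\ $\mu$ is proportional to $P$.

The possible choices of $P$ form a line $P_0+r\nu^\sharp$, $r\in\mathbb{R}$, with $P_0$ and $\nu^\sharp$ independent. A Lorentzian space contains no totally null plane. So $\eta(P,P)$ is a non-zero polynomial in $r$, and there are two linearly independent non-null choices of $P$. The vector $\mu$ is proportional to both, so it is zero.
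\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:null}]
On $\Zo$ we have $e(T\Sigma)=e_\ell^\perp$, and $\eta(e_\ell,e_\ell)=0$ gives $\nabla_Xe_\ell\in e_\ell^\perp$. The vanishing of the torsion gives
\[
\nabla_\ell e(X)=\nabla_Xe_\ell+e([\ell,X]).
\]
So $\nabla_\ell$ preserves $e_\ell^\perp$, and hence also its orthogonal, the line spanned by $e_\ell$. The same equation is the first formula in \eqref{e:null}. The expression $\eta(\nabla_Xe_\ell,e(Y))=-\eta(e_\ell,\nabla_Xe(Y))$ is symmetric in $X$ and $Y$, again because there is no torsion.

An adapted frame has volume $\pm1$, so $\Div\ell=-\eps^A([\ell,X_A])=\theta$. Finally, \eqref{e:delta} gives $e_\ell G=-F_{\ell A}^{An}\vol$, and $F_{\ell A}^{An}=[F(\ell,X_A),e_\ell]^A$. Modulo $e_\ell$,
\[
[F(\ell,X),e_\ell]\equiv\nabla_\ell(\chi X)-\kappa\chi X-\chi[\ell,X]=(\nabla_\ell\chi-\kappa\chi+\chi^2)X .
\]
Thus $G=0$ implies that this endomorphism is trace-free, which is the last formula.
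\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tau}]
(1) By \eqref{e:Wba}, $W\beta_ka=-k_{AB}a_B^{An}\vol$. On the other hand, $[a,e](\ell,X_B)^A=a_\ell^{AB}-a_B^{An}$, and the first term is skew in $A,B$. So the formula holds for $t=[a,e]$, and every $t$ has this form.

(2) Since $\beta_k$ is trace-free, $\beta_ke_ne^{[N-2]}=0$. Equation \eqref{e:delta} with $r=3$ gives
\[
\beta_ke_ne^{[N-4]}F'=-\tfrac14(\beta_k)_l^m\,{F'}_{ij}^{rs}\,\delta^{lij}_{mrs}\,\vol=k_{AB}\big({F'}_{BC}^{AC}+{F'}_{B\ell}^{A\ell}\big)\vol .
\]
By (1), $\tau_k[F',e_n]=k_{AB}{F'}_{\ell B}^{A\ell}\vol=-k_{AB}{F'}_{B\ell}^{A\ell}\vol$. Subtracting gives the identity. If $a$ exists, the left-hand side of the identity equals $-W\beta_ka+\tau_k[a,e]=0$ for every $k\in K_x$.

(3) We have $\beta_{k'}(\ell)=0$ on $\Zo$. So \eqref{e:null} gives, modulo $e_\ell$,
\[
\dw\beta_{k'}(\ell,X)\equiv\nabla_\ell(k'X)-k'[\ell,X]=(\nabla_\ell k')X+k'\chi X .
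\]
Now apply (1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:duality}]
We use the following standard fact \cite[Sections 19.2 and 19.5]{Hor85}. Let $P$ be a Douglis--Nirenberg system on a closed manifold, with surjective principal symbol. Then the kernel of its transpose $P^t$ is finite dimensional and consists of smooth sections. Moreover, there is a pseudodifferential system $R$ of the opposite orders such that $PR=1-\Pi$. Here $\Pi$ is smoothing, $\Pi P=0$, and $\Pi^t$ is a projection onto $\Ker P^t$.

\emph{Extension to a closed manifold.} Let $\Sigma'\supset\Sigma$ be the double of $\Sigma$, or $\Sigma$ itself if $\Gamma=\emptyset$. Extend the bundles and the coefficients of $J$ smoothly to $\Sigma'$. Choose a smooth function $\varphi$ on $\Sigma'$ whose zero set is $\Sigma$, and put
\[
P(w,w')=Jw+\varphi w'.
\]
Here $w\in H^{s+1}\times H^s$, while $w'$ and $Jw$ lie in $H^s\times H^{s-1}$. The symbol of $P$ is surjective on $\Sigma$ by Lemma \ref{lem:symbol}, and outside $\Sigma$ because $\varphi\neq0$ there.

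We have $P^tm=(J^tm,\varphi m)$. So the elements of $\Ker P^t$ are supported in $\Sigma$, and extension by zero identifies $\R$ with $\Ker P^t$. Hence $\R$ is finite dimensional. If $\R=0$, then $P$ is onto, and restriction to $\Sigma$ shows that $J$ is onto.

\emph{Existence of $m$.} Let $U$ be the distribution $(w,w')\mapsto u(w|_\Sigma)$. If $P(w,w')=0$, then $w|_\Sigma\in\T$. So $U$ vanishes on the smooth kernel of $P$, which contains the image of $1-RP$. Therefore $U=P^tm$ with $m=(\tau,\mu)=R^tU$. The components of $U$ along $w$ are in $L^2$ and those along $w'$ are zero. The mapping properties for $s=0$ then give $m\in L^2\times H^1$. The equation $\varphi m=0$ shows that $m$ is supported in $\Sigma$. Hence $u(w)=\int_\Sigma\tau J_1w+\mu J_2w$ for all smooth $w$.

\emph{Tangential regularity.} Let $V$ be a vector field on $\Sigma'$ tangent to $\Gamma$, acting through an auxiliary connection. Then
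\[
P^t(Vm)=VU+[P^t,V]m .
\]
The distribution $VU$ has the same form as $U$, and the commutator has the same orders as $P^t$. Since $1=R^tP^t+\Pi^t$, we get $Vm\in L^2\times H^1$. By induction, the same holds for any product of such vector fields. In particular $m$ is smooth away from $\Gamma$.

\emph{Normal regularity.} Let $r$ be a defining function of $\Gamma$ in a collar. In the interior of $\Sigma$, equation \eqref{e:dPhi} gives
\[
\mu\Psi-\dw\tau=u_1,\qquad W\dw\mu\,a+\tau[a,e]=u_2a\quad\text{for all }a .
\]
Differentiate the second equation once in $r$. The terms containing $\partial_r\tau$ and $\partial_r^2\mu$ in the resulting system are given, up to signs, by the transpose of $\sigma_{dr}$, which is injective. So $\partial_r\tau$ and $\partial_r^2\mu$ are smooth sections plus linear combinations, with smooth coefficients, of $\tau$, $\mu$, $\partial_r\mu$ and their tangential derivatives. By induction on the number of $r$-derivatives, all derivatives of $m$ are in $L^2(\Sigma)$. Thus $m$ is smooth up to $\Gamma$.
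\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:killing}]
Let $m=(c,\mu,k)\in\R$. It is first class, so $k=0$ by Theorem \ref{thm:firstclass}(3). Its Hamiltonian vector $0$ lies in $\T$, so Lemma \ref{lem:admissible} gives
\[
\dw\mu=[c,e],\qquad\dw c+F_\mu=\hat z\quad\text{for some }z\in\K .
\]
On $\Gamma$ we have $\mu=0$, hence $[c,e(X)]=0$ for $X\in T\Gamma$. By \eqref{e:corner} this gives $c=0$ on $\Gamma$. Then $\hat z(X)=0$ for $X\in T\Gamma$, so $z=0$ on $\Gamma$. Also $z=0$ on $\partial Z$. We claim that $z=0$ everywhere.

Extend $(c,\mu)$ to the bulk. The corresponding infinitesimal Lorentz transformation and diffeomorphism solves the linearized bulk equations, and its pullback to $\Sigma$ is $(0,\hat z)$. Every bulk solution satisfies \eqref{e:def} with $(e(\partial_n),\iota_{\partial_n}F)$, where $\partial_n$ is a fixed transversal vector field. We take $\partial_n=e^{-1}(e_n)$ and linearize these equations. With $F'=\dw\hat z$ we obtain, for some $\mu'$ and $a'$,
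\[
[F',e_n]+[F,\mu']+[a',e]=0,\qquad Wa'+\mu'\Psi+e_ne^{[N-4]}F'=0 .
\]
Subtracting the solution $(\mu',F_{\mu'})$ of \eqref{e:def} removes the terms with $\mu'$. Lemma \ref{lem:tau}(2) then gives $\E(\dw\hat z)=0$.

On $\Zo$ we have $\hat z=z_{AB}\eps^Ae_Be_\ell$. Hence
\[
\E(\dw\hat z)_{AB}=-2\,\ell(z_{AB})+(\text{terms linear in }z).
\]
The coefficients are locally bounded on $Z$, because adapted frames are smooth in a neighbourhood of $Z$. So $z$ solves a linear homogeneous ordinary differential equation along each generator. Each generator reaches $\partial Z\cup\Gamma$ in finite time, and $z$ vanishes there. This proves the claim.

Thus $(c,\mu)$ is a Killing datum. If $\Gamma\neq\emptyset$, it is a parallel section that vanishes on $\Gamma$, so it is zero. If $\Gamma=\emptyset$, then conversely every Killing datum has Hamiltonian vector $0$ by \eqref{e:ham}, and so it lies in $\R$.
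\end{proof}

\end{document}
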